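# Logarithmic corrections to the surface critical behavior of two-dimensional dilute Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surface magnetization $m_s$ of the square-lattice Ising model with random ferromagnetic couplings is calculated with the replica renormalization group. Its moments vanish as $t^{n/2}|\ln t|^{n(n-1)/4}$. The mean therefore carries no logarithmic factor, while the typical value and the higher moments do. At two loops, the leading correction to the mean is the universal factor $1-1/(8|\ln t|)$. The crossover to the bulk is also obtained. Independently, a duality sum rule gives rigorous bounds that enclose the surface dimension $1/2$ at every dilution. For weak dilution, this dimension is proved for all positive moments, together with $\beta_s\ge 1/2$.

## 1. Model and methods

Weak bond randomness is marginally irrelevant in the bulk of the two-dimensional Ising model. The renormalization group [1–3] gives, for the correlation length and the bulk magnetization,

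$$\xi\propto t^{-1}\ell^{1/2},\qquad m_b\propto t^{1/8}\ell^{-1/16},\qquad \ell=\ln(1/t),\tag{1}$$

with $t=(T_c-T)/T_c$. A recent preprint proves conformal invariance of the critical interfaces at fixed weak disorder [4].

For the surface, the evidence has been numerical. Selke, Szalma, Lajkó and Iglói [5] estimated $\beta_s=0.49\pm0.02$ and suggested that the power law might hold without logarithms. Assuming this, the same authors [6] conjectured that the averaged critical surface correlations decay with distance $\rho$ as $\rho^{-1}(\ln\rho)^{1/2}$. Their data were equally compatible with dilution-dependent exponents. To my knowledge, neither conjecture has been derived. Both are derived here, as the first-moment case of a more general result.

Spins $s=\pm1$ occupy the points $(x,y)$ with $y\ge0$ and $x+y$ even, and diagonal neighbors interact. This is a square lattice with a (1,1) surface. The surface spin $j$ lies at $(2j,0)$. Each coupling independently equals $J_1$ or $J_2=rJ_1$, with probability $1/2$. The temperature $T_c$ is the self-dual point [7],

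$$\tanh(J_1/T_c)=\exp(-2J_2/T_c).\tag{2}$$

A bar denotes the average over couplings, and $m_s$ is the spontaneous magnetization of one surface spin in one sample. Its average along the surface, which was measured in Ref. [5], is $\overline{m_s}$.

Near $T_c$, each of $N$ replicas is a Majorana fermion with critical action $S_0$. Normalize the energy operator by $\langle\varepsilon\varepsilon\rangle=\rho^{-2}$, with lengths in lattice constants. The singular part of a bond energy $ss'$ is then $\varepsilon/\pi$, and averaging gives

$$S=\sum_\alpha S_0^\alpha-\frac{\tau}{2\pi}\int\sum_\alpha\varepsilon_\alpha-\frac{\lambda}{4\pi}\int\sum_{\alpha\ne\alpha'}\varepsilon_\alpha\varepsilon_{\alpha'},\qquad N\to0 .\tag{3}$$

Here $\tau\propto t$ is the fermion mass. To lowest order, the bare coupling is $\lambda_0=(J_1-J_2)^2/(\pi T_c^2)$.

This is the Gross–Neveu model. Under a change of scale by $e^l$, its couplings obey [2,3,8]

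$$\frac{d\lambda}{dl}=(N-2)(\lambda^2-\lambda^3)+O(\lambda^4),\qquad
\frac{d\ln\tau}{dl}=y_t=1+(N-1)\lambda+O(\lambda^2).\tag{4}$$

At $N=0$, the one-loop solution is $\lambda(l)=b/[2(1+bl)]$, with $b=2\lambda_0$. The flow is stopped at $l=\ln\xi$, where $\tau=1$ and $\lambda=\lambda_*$. Dividing the two equations gives $d\lambda^{-1}/d\ln\tau=2+O(\lambda^2)$, so

$$1/\lambda_*=2\ell+O(1).\tag{5}$$

Two levels of argument are used below. The logarithmic laws are field-theoretical derivations with the same standing as Eq. (1). They assume the replica limit and a flow that reaches weak coupling. Theorems 1 and 2 are rigorous and make neither assumption. Theorem 2 uses results of Ref. [4], stated before its proof.

## 2. Results

The main results are, for fixed $n$ and $t\to0$,

$$\overline{m_s^{\,n}}\simeq A_n\,t^{n/2}\,\ell^{\,n(n-1)/4},\tag{6}$$

$$\overline{m_s}=A_1\,t^{1/2}\left[1-\frac1{8\ell}+O(\ell^{-2})\right].\tag{7}$$

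Only the amplitudes $A_n$ in the displayed terms depend on the dilution.

*The perfect case.* At a free surface, the surface spin is the boundary fermion, of dimension $1/2$. The operator $\varepsilon$ is the product of a fermion and its mirror image. At $T_c$, Wick's theorem gives

$$\langle\varepsilon\rangle=-\frac1{2y},\qquad
\langle\varepsilon\varepsilon'\rangle_c=\frac1{(x-x')^2+(y-y')^2}-\frac1{(x-x')^2+(y+y')^2}.\tag{8}$$

With surface spins inserted at $0$ and $\infty$, it gives the known profile [9]

$$\langle\varepsilon\rangle=-\frac{1-4\sin^2\phi}{2y},\tag{9}$$

where $\phi$ is the polar angle.

Two exact results are needed below $T_c$. For a uniform mass $\mu$, the energy profile is [10]

$$\langle\varepsilon(y)\rangle=\varepsilon_\infty-\mu\,[K_0(2\mu y)+K_1(2\mu y)],\tag{10}$$

with modified Bessel functions $K_0$ and $K_1$. For a mass $M(y)$ that depends only on the depth, the continuum form of Peschel's formula [11] is

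$$m_s^{-2}\propto\int_0^\infty dy\,\exp\Big(-2\int_0^yM\Big).\tag{11}$$

*Moments in the dilute case.* The $n$-th moment corresponds to the product of the surface spins of $n$ different replicas. This is the unique lowest operator that is odd in exactly those replicas, so it does not mix with others. Apart from the identity, surface operators that are even in every replica have dimension at least 2. The free surface is therefore stable.

Map the half-plane onto the strip $0<\phi<\pi$, whose excitation energies are the surface dimensions. By Eqs. (8) and (9), a replica without a surface spin has $\langle\varepsilon\rangle=e_0=-1/(2\sin\phi)$. A replica with one has $\langle\varepsilon\rangle=e_0+2\sin\phi$. The unperturbed replicas are independent, so first-order perturbation theory in $\lambda$ gives

$$x_n-\frac n2=-\frac\lambda{4\pi}\int_0^\pi d\phi\,\Big[2n(N-1)\,e_0\,(2\sin\phi)+n(n-1)(2\sin\phi)^2\Big].$$

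The two integrals equal $-2\pi n(N-1)$ and $2\pi n(n-1)$. Hence

$$x_n=\frac n2+\frac\lambda2\,n(N-n)+O(\lambda^2).\tag{12}$$

The case $n=1$ is known. Evaluated at the fixed point in $2+\epsilon$ dimensions, it reproduces the anomalous dimension of the boundary fermion found by Giombi, Helfenberger and Khanchandani [12]. The case $N=2$ provides a second check, since Eq. (12) agrees with the exact Ashkin–Teller surface exponents [13].

Integrating the flow gives

$$\overline{m_s^{\,n}}=F_n(\lambda_*)\exp\Big(-\int_0^{\ln\xi}x_n\,dl\Big),\qquad
t\propto\exp\Big(-\int_0^{\ln\xi}y_t\,dl\Big).$$

The function $F_n$ is evaluated at unit mass and is regular in $\lambda_*$. The ratio $\overline{m_s^{\,n}}/t^{n/2}$ is thus governed by

$$\frac n2\,y_t-x_n=\frac\lambda2\,n(n-1)+O(\lambda^2).\tag{13}$$

At $N=0$ one has $\int\lambda\,dl=\frac12\ln\ell+O(1)$, while $\int\lambda^2dl$ converges. This gives Eq. (6).

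The absence of a logarithm in the mean is therefore a cancellation. The surface operator contributes $\ell^{1/4}$, and $\xi^{-1/2}$ contributes $\ell^{-1/4}$.

Continuing in $n$, as Ludwig did in the bulk [3], gives

$$\overline{\ln m_s}=\tfrac12\ln t-\tfrac14\ln\ell+O(1),\qquad \operatorname{Var}(\ln m_s)=\tfrac12\ln\ell+O(1).\tag{14}$$

The higher cumulants stay bounded. The local surface magnetization is thus asymptotically log-normal and is not self-averaging.

At $T_c$, let $G_s(\rho)$ be the surface correlation function. Let $M_L$ be the magnetization of the surface spin $L$ when the surface spins $j\le0$ are fixed to $+1$. Stopping the flow at the scale $\rho$ or $L$ yields

$$\overline{G_s(\rho)^n}\propto\rho^{-n}(\ln\rho)^{n^2/2},\qquad
\overline{M_L^{\,n}}\propto L^{-n/2}(\ln L)^{n^2/4}.\tag{15}$$

For $n=1$, the first relation is the conjecture of Ref. [6].

*The mean at two loops.* Since Eq. (13) vanishes to first order at $n=1$, we may write

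$$\frac{d}{d\ell}\ln\frac{\overline{m_s}^{\,2}}{t}=c(N)\,\lambda_*^2+O(\lambda_*^3).\tag{16}$$

The left side is observable. A redefinition $\lambda\to\lambda+O(\lambda^2)$ does not change $c(N)$, so this coefficient is universal.

Diagrams with two vertices contain at most two free replica sums, so $c(N)$ is a polynomial of degree at most two. It is fixed by $N=1$, $N=2$ and $N\to\infty$.

For $N=1$ there is no interaction, so $c(1)=0$.

For $N=2$, Eq. (3) describes the Ashkin–Teller line. There the surface dimension is exactly $1/(2x_\varepsilon)$, where $x_\varepsilon=1-\lambda+O(\lambda^2)$ is the energy dimension [13]. Hence

$$2\beta_s=\frac1{x_\varepsilon(2-x_\varepsilon)}=1+\lambda^2+O(\lambda^3),$$

and $c(2)=-1$.

The coefficient of $N^2$ follows from the limit $N\to\infty$ at fixed $u_0=N\lambda_0$. Each replica then sees the self-consistent mass

$$M(y)=\tau+u_0\langle\varepsilon(y)\rangle,\tag{17}$$

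and $m_s$ is given by Eq. (11). Integrating Eq. (8) along the surface gives the critical linear response

$$\delta\langle\varepsilon(y)\rangle=\frac12\int_0^\infty dy'\Big[\frac1{|y-y'|}-\frac1{y+y'}\Big]M(y'),\tag{18}$$

which we cut off at $|y-y'|=a$. Two elementary integrals are required:

$$M=\mu:\quad\delta\langle\varepsilon\rangle=\mu\ln\frac ya,\qquad\qquad
M=\frac Qy:\quad\delta\langle\varepsilon\rangle=\frac Qy\ln\frac ya .\tag{19}$$

Compare the first with Eq. (10) at small $\mu y$. This fixes $\varepsilon_\infty=\mu\ln(\xi_0/a)$, where $\xi_0=e^{-\gamma_E}/\mu$ and $\gamma_E$ is Euler's constant. Define the running coupling by

$$1/u(y)=1/u_0-\ln(y/a),\qquad u_*=u(\xi_0).$$

Equation (17) can now be solved in three regions.

- In the bulk, it gives $\mu/\tau=u_*/u_0$.
- For $a\ll y\ll\xi_0$, put $M=Q/y$ with slowly varying $Q$. The variation of $Q$ and the nonlinear response are both of order $u^2$. Thus $Q/u_0=-\frac12+Q\ln(y/a)+O(u^2)$, so $Q=-\frac12u(y)+O(u^3)$.
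- For $y\sim\xi_0$, Eq. (10) gives $M-\mu=-u_*\mu\,[K_0+K_1](2\mu y)+O(u_*^2)$.

Split Eq. (11) at a depth $y_0\ll\xi_0$ for which $u_*\ln(\xi_0/y_0)$ is small. Up to a constant and terms of order $u_*^2$,

$$\ln m_s^2=\ln\mu+2\int_0^{y_0}M\,dy+2\int_{y_0}^\infty(M-\mu)e^{-2\mu y}dy .$$

Because $d\ln u/d\ln y=u$, the second term is $-\ln u(y_0)$ plus a constant. Because $(e^{-z}K_0)'=-e^{-z}(K_0+K_1)$, the third term is

$$-u_*e^{-2\mu y_0}K_0(2\mu y_0)\simeq u_*\ln\frac{y_0}{\xi_0}=\ln\frac{u(y_0)}{u_*}+O(u_*^2).$$

The dependence on $y_0$ cancels, leaving

$$\ln m_s^2=\ln(\mu/u_*)+\text{const}+O(u_*^2)=\ln\tau+\text{const}+O(u_*^2).$$

There is no term linear in $u_*$. The derivative in Eq. (16) is therefore $O(u_*^3)$, and $c(N)$ has no $N^2$ term. The three conditions give

$$c(N)=1-N.\tag{20}$$

Inserting $c(0)=1$ and Eq. (5) into Eq. (16), and integrating, gives Eq. (7). The singular part of the effective exponent is

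$$\beta_{s,\rm eff}=\frac{d\ln\overline{m_s}}{d\ln t}\simeq\frac12-\frac18\Big(\frac b{1+b\ell}\Big)^2 .\tag{21}$$

*Crossover to the bulk.* A spin at depth $y\gg1$ renormalizes as a bulk operator up to the scale $y_*=\min(y,\xi)$. Its $n$-th moment has the bulk dimension $n/8-\lambda n(n-1)/8$ [3]. Between $y_*$ and $\xi$ it renormalizes as a surface operator, with dimension (12).

Put $h(y)=1+b\ln y$. Let $m_0(y,\xi)$ be the profile of the perfect model with the same correlation length [14]. To leading logarithmic order,

$$\overline{m(y)^n}\propto m_0(y,\xi)^n\;h(y_*)^{n(n-1)/16}\,\big[h(\xi)/h(y_*)\big]^{n^2/4}.\tag{22}$$

For $y\gg\xi$ and $n=1$, this reduces to Eq. (1). For $y\ll\xi$ one has $m_0\propto y^{3/8}\xi^{-1/2}$, so

$$\overline{m(y)}\propto t^{1/2}\,y^{3/8}\,h(y)^{-1/4}.$$

At fixed depth, the logarithm appears in the dependence on $y$ and not in the dependence on $t$.

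These formulas can be compared with the published data at $r=1/4$. The lowest-order value is $b=0.23$, and the bulk fit quoted in Ref. [5] is $b=0.279$. With the latter, the correction in Eq. (21) is only $-0.003$ at $t=0.05$. This explains why the simulations followed the perfect model so closely. The effective exponent of the typical magnetization should instead be raised by about $0.04$.

Reference [6] also reports a critical decay exponent $0.228$, compared with $1/4$ in the perfect model. It was obtained from 100 to 1000 star–triangle iterations, which probe lengths $L\approx18$. The finite-size law in Eq. (15) gives $\frac14-b/[8h(L)]\approx0.231$.

*Arbitrary dilution.* The flow (4) is controlled only at weak coupling. The following bounds hold at any strength of the randomness.

Write $M_L^0$ and $M_L^+$ for $M_L$ with free and plus conditions at infinity, with $M_0=1$. Let $\|X\|_p=(\overline{X^p})^{1/p}$.

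**Theorem 1.** *For all $0<r\le1$ and $L\ge1$, at the self-dual point,*

$$\exp\overline{\ln M^0_{2L}}\le L^{-1/2},\qquad
\|M_L^+\|_2\sum_{d=0}^L\|M_d^+\|_2\ge\frac15 .\tag{23}$$

*Proof.* We first derive a sum rule. Let $s_0,s_1,\dots,s_L$ lie, in this order, on the outer face of a finite planar Ising model in zero field. Their correlations are Pfaffians [15]. For $S\subset\{1,\dots,L\}$ and $s_S=\prod_{i\in S}s_i$, this means

$$\langle s_0s_S\rangle=\sum_{j\in S}(-1)^{|\{i\in S:\,i<j\}|}\langle s_0s_j\rangle\langle s_{S\setminus j}\rangle .$$

Summing over $S$ gives

$$\Big\langle s_0\prod_{i=1}^L(1+s_i)\Big\rangle=\sum_{j=1}^L\langle s_0s_j\rangle\Big\langle\prod_{1\le i<j}(1-s_i)\prod_{i>j}(1+s_i)\Big\rangle .$$

Let $P_j$ be the probability that $s_1,\dots,s_j$ are minus and $s_{j+1},\dots,s_L$ are plus, and put $D_j=P_j/P_0$. The last expectation equals $2^{L-1}(P_{j-1}+P_j)$. Dividing by $2^LP_0$, we obtain

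$$X:=\langle s_0\rangle_{s_1=\dots=s_L=+1}=\sum_{j=1}^L\langle s_0s_j\rangle\,\frac{D_{j-1}+D_j}2 .\tag{24}$$

Related linear relations between the boundary correlations of dual models are developed in Ref. [16].

Now take the rectangle $-W\le x\le W+3$, $0\le y\le Y$, with $W>2L$ and $Y$ odd. Dual spins occupy the points with $x+y$ odd. Divide the perimeter into four arcs:

- $A'$ is the surface segment $3-2L\le x\le1$;
- $B$ is the surface segment $2\le x\le2L$;
- $A$ is the rest of the perimeter with $x\le1$;
- $B'$ is the rest of the perimeter with $x\ge2$.

Merge the spins on $A$ into $s_0$, and let $s_1,\dots,s_L$ be the spins on $B$. The reflection $x\mapsto3-x$ exchanges spins with dual spins, $A$ with $B'$, and $B$ with $A'$.

The number $(1-X)/(1+X)$ is the ratio of the partition functions with opposite and equal spins on $A$ and $B$. By Kramers–Wannier duality, it equals the correlation between the merged dual arcs $A'$ and $B'$. By Eq. (2) and the reflection, it has the same law as $X$. Since $X+(1-X)/(1+X)\ge2(\sqrt2-1)$,

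$$X\le1,\qquad \overline X\ge\sqrt2-1 .\tag{25}$$

Duality also identifies $D_j$ as the dual magnetization at $(2j+1,0)$, with $A'\cup B'$ fixed to plus.

Let $W,Y\to\infty$. The spin $s_j$ is between $L$ and $2L$ surface sites away from $A$. By the Griffiths inequalities, $\langle s_0s_j\rangle$ is bounded below by a variable with the law of $M^0_{2L}$, and above by one with the law of $M_L^+$.

Releasing $A'$ bounds $D_j$ below by a variable with the law of $M^0_L$. The GHS inequality makes the magnetization subadditive in positive fields. It therefore bounds $D_j$ above by a sum of two variables with the laws of $M_j^+$ and $M_{L-j}^+$.

Apply concavity of the logarithm to Eq. (24), use $X\le1$, and average. This gives

$$\ln L+\overline{\ln M^0_{2L}}+\overline{\ln M^0_L}\le0 .$$

The first bound follows because $\overline{\ln M_L^0}\ge\overline{\ln M^0_{2L}}$.

Averaging Eq. (24) and using the Cauchy–Schwarz inequality gives

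$$\sqrt2-1\le2\,\|M_L^+\|_2\sum_{d=0}^L\|M_d^+\|_2 ,$$

which implies the second bound. ∎

Thus the geometric mean decays at least as fast as $L^{-1/2}$, while the root mean square cannot be $o(L^{-1/2})$. If a single surface dimension describes both, it must equal $1/2$ at every $r$. Equation (15) is consistent with both bounds, and at $n\to0$ it saturates the first up to a constant.

*Weak dilution.* In the Fortuin–Kasteleyn (FK) representation, Ref. [4] provides the following for some $r_0<1$ and all $r_0<r<1$ (its Theorem 1.1 and Section 2).

(I) Equation (2) gives the transition temperature. Take any deterministic lattice approximation of a Jordan domain with one wired and one free arc. At $T_c$, the quenched law of the FK interface converges in probability to chordal $\mathrm{SLE}_{16/3}$, in the uniform topology on curves.

(II) There are $a_0>1$ and $c_0>0$ with the following property at $T_c$. Wire together both rims of the square annulus with radii $R$ and $a_0R$. With probability tending to one as $R\to\infty$, the quenched probability of an open radial crossing is at most $1-c_0$.

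**Theorem 2.** *For $r_0<r<1$ and every $n>0$,*

$$\overline{m_s^{\,n}}\le t^{\,n/2-o(1)}\quad(t\to0),\qquad
\overline{(M_L^+)^n}=L^{-n/2+o(1)}\quad(L\to\infty).$$

*Proof.* Let $\Delta_R$ be the triangle $|x|+y\le2R$, $y\ge0$. It is half of a lattice square of radius $R$. Fix a large integer $\Lambda$ and put $R_k=\Lambda^k$.

Let $E_k$ be the event that an open path joins $\Delta_{R_{k-1}}$ to the two legs of $\Delta_{R_k}$. Let $w_k$ be its probability in $\Delta_{R_k}$ when these legs and all of $\Delta_{R_{k-q}}$ are wired together. The integer $q$ is chosen below. Conditioning from the outside inwards, monotonicity in the boundary conditions gives, for every $k_1$,

$$m_s\le\prod_{q\le k\le k_1}w_k .\tag{26}$$

The same bound, centered at the spin $L$, holds for $M_L^+$ if $R_{k_1}<L$.

First work at $T_c$. Apply (II) to a fixed number of disjoint annuli. Removing the bonds below the surface only lowers crossing probabilities. We can therefore choose $q$ so that, with probability tending to one as $k\to\infty$, the cluster of $\Delta_{R_{k-q}}$ reaches the legs of $\Delta_{R_{k-1}}$ with quenched probability at most $\Lambda^{-1/2}$.

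If this cluster does not reach them, condition on it. The remaining measure is dominated by the one on $\Delta_{R_k}$ with wired legs and a free base. There, $E_k$ forces the interface to come within a lattice spacing of $\Delta_{R_{k-1}}$.

The curve $\mathrm{SLE}_{16/3}$ comes within distance $1/\Lambda$ of an unmarked point on a straight boundary with probability $O(\Lambda^{-1/2})$ [17]. By (I), and since $w_k\le1$, we obtain for every $p>0$

$$\limsup_{k\to\infty}\|w_k\|_p\le C\Lambda^{-1/2},\tag{27}$$

where $C$ does not depend on $\Lambda$ or $p$.

Next, lower the temperature, using the argument of Chayes, Chayes, Fisher and Spencer [18]. As a function of one bond weight $v_e=e^{2J_e/T}-1$, the probability $w_k$ is increasing. It is also a ratio of two affine functions with nonnegative coefficients. Both $w_k$ and $\partial w_k/\partial v_e$ therefore change by bounded factors between the weak and strong values of $v_e$. For $t\le1/2$, it follows that

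$$\frac{\partial w_k^p}{\partial v_e}\le C_1\Big(w_k^p\big|_{J_e=J_1}-w_k^p\big|_{J_e=J_2}\Big),$$

with $C_1$ depending only on $p$ and $r$.

Let $\eta_e=\pm1$ indicate a strong or weak bond. The average of the bracket is $2\,\overline{\eta_ew_k^p}$. There are $O(R_k^2)$ bonds, so

$$\frac{d}{dt}\overline{w_k^p}\le C_2\,\overline{w_k^p\sum_e\eta_e}\le C_3R_k .$$

Fix $\delta>0$. For small $t$, Eq. (27) now gives $\|w_k\|_p\le2C\Lambda^{-1/2}$ for all $k$ beyond a fixed $k_0$ with $R_k\le t^{-1+\delta}$.

Variables $w_k$ whose indices are congruent modulo $q$ depend on disjoint sets of bonds. Apply Hölder's inequality to these $q$ classes in Eq. (26), with $p=nq$. This gives

$$\overline{m_s^{\,n}}\le C_4\,(2C\Lambda^{-1/2})^{nk_1},\qquad k_1=\lfloor(1-\delta)\ell/\ln\Lambda\rfloor .$$

Let $t\to0$, then $\Lambda\to\infty$ and $\delta\to0$. This proves the first claim.

At $T_c$, the same product gives $\|M_L^+\|_n\le L^{-1/2+o(1)}$ for every $n>0$. Inserting this into the sum in Eq. (23) gives $\|M_L^+\|_2\ge L^{-1/2-o(1)}$. The lower bound for $n\ge2$ follows at once. For $n<2$, it follows by interpolating $\|M_L^+\|_2$ between $\|M_L^+\|_n$ and $\|M_L^+\|_4$. ∎

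In summary, the renormalization group confirms the pure power law suggested in Ref. [5] for the averaged surface magnetization, and fixes its universal leading correction. It also shows that the first moment is exceptional, since every other nonzero moment carries the factor $\ell^{n(n-1)/4}$. Theorems 1 and 2 establish the critical surface dimension and the bound $\beta_s\ge1/2$ for weak dilution, and constrain the dimension at every dilution. A rigorous lower bound on $m_s$ of matching order, and a mathematical proof of the logarithmic laws, are not obtained here.
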